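\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Faithful towers of Temperley--Lieb algebras]{On the faithfulness of towers of Temperley--Lieb algebras of arbitrary Coxeter type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stretching a simple edge of a Coxeter graph into longer and longer paths gives a tower of generalized Temperley--Lieb algebras. The known towers of types $\tilde A$, $\tilde B$, $\tilde C$ and $\tilde D$ are of this kind. We classify, by forbidden subgraphs, all the Coxeter graphs and simple edges for which this tower is faithful over every commutative ring and for every invertible parameter. In the other cases we give explicit elements of the kernels. The corresponding tower of Hecke algebras is always faithful.
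\end{abstract}

\maketitle

\section{Introduction}

The Markov trace of Jones \cite{J} lives on a tower, that of the Temperley--Lieb algebras of type $A$. Fan \cite{Fan}, for simply laced graphs, and Graham \cite{Gr} attached such an algebra to any Coxeter graph, with a basis indexed by the fully commutative elements of Stembridge \cite{St}. This basis shows that the algebra of a subgraph is a subalgebra. The affine families are not ordered by inclusion of graphs, and there faithfulness needs a proof.

Al Harbat \cite{AC} proved that the tower of type $\tilde C$ is faithful, for any invertible parameter $q$ in an integral domain of characteristic $0$. He treated type $\tilde A$ in \cite{AA} and types $\tilde B$, $\tilde D$ in \cite{ABD}. Each proof rests on a normal form for the fully commutative elements of the given type. Up to conjugation, the arrows of these towers come from the contraction of a simple edge. Li \cite{Li} studied this operation for all Coxeter graphs, and showed that it induces an embedding of Hecke algebras over $\mathbb Z[v,v^{-1}]$. Over arbitrary rings, the Hecke towers are known to be faithful in types $\tilde B$, $\tilde C$ \cite{ABD} and $\tilde A$ \cite{ACan}. We know of no earlier result on the Temperley--Lieb quotients for general graphs.

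One might expect these quotients to embed in all cases. They do not, and our purpose is to find exactly the graphs to which the theorem of \cite{AC} extends. Call a rooted graph \emph{classical} if it is a path of simple edges which either just stops (type $A$), or ends with an edge labelled $4$ (type $B$), or ends with a fork (type $D$). Our main result, Theorem \ref{main}, gives the following.

\smallskip
{\it The tower attached to a simple edge $e$ of a Coxeter graph is faithful, for all commutative rings and all invertible $q$, if and only if no connected full subgraph has $e$ as a bridge with one side of type $B$ or $D$ and the other side not classical.}
\smallskip

There is no restriction on the labels, and $e$ may lie on cycles. When the condition fails, faithfulness already fails over $\mathbb Q$ at $q=-1$. When it fails because of a fork, faithfulness fails for every nonzero ring and every $q$.

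In place of normal forms we use local properties of fully commutative words. The starting point is the pair of substitutions $c\mapsto ab$, $c\mapsto ba$, which underlie the injections $I$, $J$ of \cite{AC} and the embeddings of affine nil-Temperley--Lieb algebras in \cite[Theorem 7.1]{BM}. In general they do not preserve full commutativity, and the defect has to be followed through the graph one edge at a time.

The paper has three parts. In section 2 we define the towers and treat Hecke algebras, using a construction of Dyer. Sections 3 and 4 deal with fully commutative words: we characterize classical graphs by the words that they carry, then we lift words along an edge. In section 5 we extract leading terms, and in section 6 we deduce the classification.

\section{Towers of Coxeter graphs and of Hecke algebras}

Let $\Gamma$ be a Coxeter graph with finitely many vertices and labels $m(s,t)$. Two vertices are \emph{neighbours}, or \emph{adjacent}, if $m(s,t)\ge3$, and an edge is \emph{simple} if its label is $3$. Subgraphs are always full.

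Fix a simple edge $e=\{a,b\}$. The contraction $\Gamma/e$ \cite{Li} has one vertex $c$ in place of $a,b$. We have $m(c,s)=\infty$ if $s$ is adjacent to both $a$ and $b$, and $m(c,s)=\max(m(a,s),m(b,s))$ otherwise. Put $\Gamma_0=\Gamma/e$, and for $n\ge1$ let $\Gamma_n$ be $\Gamma$ with $e$ replaced by a path of $n$ simple edges.

Let $K$ be a nonzero commutative ring and $q\in K^\times$. The Hecke algebra $H(\Gamma)$ has generators $g_s$ subject to the braid relations and $g_s^2=(q-1)g_s+q$. Define
$$R:H(\Gamma/e)\to H(\Gamma),\qquad g_c\mapsto g_ag_bg_a^{-1}=g_b^{-1}g_ag_b,\qquad g_s\mapsto g_s\quad(s\ne c).$$
If $m(c,s)<\infty$, the pair $(g_c,g_s)$ goes to a conjugate of $(g_a,g_s)$ or $(g_b,g_s)$ with the same label. So $R$ is a morphism. For the same reason it passes to the Temperley--Lieb algebras $TL$, which are the quotients by the elements $\sum_{w\in\langle s,t\rangle}g_w$ with $3\le m(s,t)<\infty$.

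As $\Gamma_n$ is a contraction of $\Gamma_{n+1}$, we obtain arrows $R_n$, $n\ge0$, for both kinds of algebras. If a vertex $p$ lies on exactly two edges, both simple, then conjugation by $g_p^{\pm1}$ changes the contraction of one into that of the other. Hence the choice of the edge in the path does not matter. The arrow $g_{t_n}\mapsto g_{\sigma_n}g_{t_{n+1}}g_{\sigma_n}^{-1}$ of \cite{AC} is the conjugate by $g_{\sigma_n}$ of the one given by the edge $\{\sigma_{n-1},\sigma_n\}$.

\begin{proposition}
The morphism $R:H(\Gamma/e)\to H(\Gamma)$ is injective.
\end{proposition}

\begin{proof}
We use Dyer's signed lifts of Coxeter group elements (see \cite[Lemma 3.3]{Go}). Let $f$ be the linear form with $f(\alpha_a)=1$, $f(\alpha_b)=-1$, vanishing on the other simple roots. For a root $\beta$, let $\epsilon(\beta)$ be the sign of $f(\beta)$ if $f(\beta)\neq0$, and the sign of $\beta$ otherwise. To a word $s_1\cdots s_k$ attach $\prod_i g_{s_i}^{\epsilon(s_1\cdots s_{i-1}\alpha_{s_i})}$.

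Deleting a factor $ss$ does not change this product. Neither does a braid move: the roots involved are in angular order in a half-plane, so their signs change at most once, and the move reverses their order. Thus the product depends only on $w=s_1\cdots s_k$. It is a unit times $g_w$, plus shorter terms. So these products form a basis.

The roots $\alpha_a+\alpha_b$ and $\alpha_s$, $s\neq a,b$, form a simple system for a reflection subgroup with graph $\Gamma/e$ (\cite{Dy}, see also \cite[\S1]{Li}). This subgroup fixes $f$. If we substitute $aba$ for $c$ in a reduced word of $\Gamma/e$, each $aba$ therefore gets the signs $+,+,-$, and all other letters get $+$. Hence $R$ maps the standard basis injectively into our basis.
\end{proof}

\section{Fully commutative words and classical graphs}

A \emph{letter} of a word is an occurrence of a vertex. Words are \emph{equivalent} if they differ by commutations, and subwords are taken up to equivalence. The \emph{projection} of a word on a set of vertices is obtained by erasing the other letters. It is standard that the projections on the vertices and edges determine the equivalence class. Letters are partially ordered by the heap order $<$, generated by ``earlier, and equal or adjacent''.

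An \emph{$s$-gap} is the part of a word between two consecutive letters $s$. Its \emph{content} is the set of its letters adjacent to $s$. The gap is \emph{void}, \emph{short} or \emph{long} if its content has $0$, $1$ or at least $2$ letters. A \emph{braid} is a sequence of $m(s,t)$ letters, alternately $s$ and $t$, where $3\le m(s,t)<\infty$, in which any three consecutive terms are the ends and the content of a short gap. Stembridge's criterion \cite[Proposition 3.3]{St} says that a word is a reduced expression of a fully commutative element if and only if it has no void gap and no braid. We call such words \emph{FC}.

\begin{definition}
A connected rooted graph is of \emph{type $A$} if it is a path of simple edges, possibly of length $0$, starting at the root. It is of \emph{type $B$} (resp.\ \emph{$D$}) if it is such a path with one more vertex joined to its end by an edge labelled $4$ (resp.\ two more vertices, not adjacent, joined to its end by simple edges). These graphs are \emph{classical}.

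An \emph{obstruction of type $B$} (resp.\ \emph{$D$}) for $(\Gamma,e)$ is a connected subgraph in which $e$ is a bridge, one side being of type $B$ (resp.\ $D$) and the other not classical. The sides are rooted at the ends of $e$.
\end{definition}

\begin{lemma}\label{three}
Let $\Lambda$ be connected and rooted at $t$. Add a vertex $s$ joined only to $t$, by a simple edge. Suppose that there is an FC word $tutu't$, where $u,u'$ do not contain $t$, and $s$ occurs exactly once, in $u'$. Then $\Lambda$ is not classical.
\end{lemma}

\begin{proof}
Suppose that $\Lambda$ is classical. For $y=t$ we have two successive $y$-gaps, and the predecessor of $y$ on the path from $s$ is absent from the first and occurs once in the second. Since the word is FC, both gaps contain another neighbour of $y$. If the path continues with a vertex $y'$, the first gap contains $y'$ at least twice. The last two of these letters and the next $y'$ reproduce the situation for $y'$. So we may take for $y$ the end of the path.

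In type $A$ there is no other neighbour. In type $B$, with last vertex $z$, the first gap contains exactly one $z$, and we find a braid $yzyz$. In type $D$ the first gap contains each of the two leaves exactly once. If $z$ is a leaf occurring in the second gap, we find a braid $zyz$.
\end{proof}

For the converse, let $\Lambda$ be rooted at $y$, and add a vertex $*$ joined only to $y$, with label $\infty$. A \emph{pattern of length $r$} is an FC word
$$y\,U\,y\,{*}V_1\,y\,{*}V_2\cdots y\,{*}V_r\,y\,U'\,y,$$
where $U,V_i,U'$ are words in $\Lambda\setminus\{y\}$ and each $V_i$ contains a neighbour of $y$. The \emph{stem} of $\Lambda$ is the longest path of simple edges from the root such that no vertex except the last has a neighbour off the path.

\begin{lemma}\label{pattern}
If $\Lambda$ is connected, not classical, and has a stem of length at least $4$, then it has patterns of all lengths $r\geq1$.
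\end{lemma}

\begin{proof}
Suppose that a new root $y'$ is joined to the root $y$ by a simple edge. In a pattern of length $r+1$ for $y$, replace each $*$ by $y'$ and add $y'$ at both ends. Then put a new $*$ in each $y'$-gap but the first and the last. This is a pattern of length $r$ for $y'$.

It is therefore enough to find patterns of all lengths $r\ge5$ when the stem has length $0$. One of the following cases occurs. Here $s,s',s''$ are neighbours of $y$, and $z\ne y$ is a neighbour of $s$ not adjacent to $y$.
$$\begin{array}{l|c|c|c}
 &U&V_1,V_2,\dots&U'\\ \hline
m(y,s)\ge5&s&s,s,\dots&s\\
m(y,s)=4,\ z\text{ exists}&s&zs,s,s,\dots&zs\\
s,s'\text{ adjacent}&ss'&ss',ss',\dots&ss'\\
s,s'\text{ commute},\ m(y,s)\ge4&ss'&s,s,\dots&ss'\\
s,s',s''\text{ commute}&s's''&s,s',s,s',\dots&ss's''\text{ without }V_r\\
s,s'\text{ commute},\ z\text{ exists}&ss'&\text{blocks }(zs,s',s,\dots,s',s)&zss'
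\end{array}$$
In the last line we use one or two blocks, each of odd length at least $3$. No gap is void. In lines 1, 2 and 4, the alternating sequences made of short gaps in $y,s$ have at most $4$, $3$ and $3$ letters. All other gaps, apart from those of $*$, are long. So these words are FC.
\end{proof}

\section{Lifting fully commutative words along an edge}\label{lift}

Adjoining a square root $v$ of $q$ is a free extension of $K$, which does not affect injectivity. So we assume $v\in K$, and put $\delta=v+v^{-1}$. We now write $s$ also for the image of $v^{-1}(1+g_s)$ in $TL(\Gamma)$, and read words as products. Then $ss=\delta s$ and $(s-v)(s-v^{-1})=1$. The defining relations become $sts=s$ if $m(s,t)=3$, and $stst=2st$ if $m(s,t)=4$. For any finite $m=m(s,t)\ge3$ they express the alternating word of length $m$ by those of lengths $m-2,m-4,\dots$ with the same first letter.

Thus every word is a linear combination of its FC subwords. The images of the $g_w$ with $w$ fully commutative form a basis \cite[Theorem 6.2]{Gr}. By triangularity, so do the classes of FC words. We have $R(c)=\tilde c$, where
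$$\tilde c=(a-v^{-1})\,b\,(a-v)=(b-v)\,a\,(b-v^{-1})=a+b-v\,ab-v^{-1}ba .$$

In the rest of this section $\{a,b\}$ is any simple edge. Let $F$ be a word with a factor
$$ab\,u_1\,ab\cdots u_{k-1}\,ab,$$
where each $u_i$ avoids $a$ and $b$ but contains a neighbour of one of them. We call $u_i$ \emph{$b$-pure} if it contains no neighbour of $a$, \emph{$a$-pure} if it contains no neighbour of $b$, and \emph{mixed} otherwise. The words $[aa]=a$, $[ab]=ab$, $[ba]=ba$, $[bb]=b$ are the \emph{pieces}. A term of $\tilde c\,u_1\tilde c\cdots u_{k-1}\tilde c$ is a choice of $k$ pieces. We consider two situations.
\begin{itemize}
\item[(I)] The factor contains all letters $a,b$ of $F$. We let $\Sigma$ be the sum of all terms.
\item[(II)] No $u_i$ is $a$-pure, and the factor is preceded by $ab\,u_0$ with $u_0$ $b$-pure. We let $\Sigma$ be the sum of the terms which begin and end with $b$.
\end{itemize}
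The coefficient of $[ij]$ in $\tilde c$ is $\lambda_i\mu_j$, with $\lambda_a=\mu_a=1$, $\lambda_b=-v^{-1}$, $\mu_b=-v$. Moreover
\begin{equation}\label{cancel}
\begin{aligned}
\textstyle\sum_j\mu_j[hj]&=[hb](a-v)=-v[ha](b-v^{-1}),\\
\textstyle\sum_i\lambda_i[ih]&=(a-v^{-1})[bh]=-v^{-1}(b-v)[ah].
\end{aligned}
\end{equation}
So the terms in which a $b$-pure word is not flanked by two letters $b$ cancel out, and likewise for $a$. The pure words thus cut $\Sigma$ into independent \emph{chains}. A chain has $l+1$ pieces separated by $l\ge0$ mixed words. Its first and last letters are prescribed, except at the two extremities in (I).

The \emph{weight} of a term is the pair (number of changes of letter, length) of its projection on $\{a,b\}$. Weights are ordered lexicographically and add up over the chains. Deleting a letter $a$ or $b$ lowers the weight.

We now define the \emph{resolutions} of a chain. If its two ends are not prescribed to be the same letter, they are the terms, compatible with these ends, whose pieces are all $ab$ or all $ba$. They are the terms of maximal weight.

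Suppose that both ends are $b$; for two ends $a$, exchange $a,b$ and $v,v^{-1}$. If $l=0$ the resolution is $b$. Let $l\ge1$, and renumber the mixed words. Up to a unit, the chain is
$$b\,\hat u_1\,b\cdots\hat u_l\,b,\qquad \hat u=(a-v)u(a-v^{-1}).$$
The maximal number of changes is $2l$. It is attained by the following choices of pieces, and by no other:
$$[ba]^j[ab]^{l+1-j}\quad(1\le j\le l),\qquad\qquad [ba]^j[bb][ab]^{l-j}\quad(0\le j\le l).$$
The first is the \emph{switch} at $u_j$. The second is a \emph{break}, and has one letter less.

Call $u_j$ \emph{thin} if it has exactly one letter $z_j$ adjacent to $a$, and at least $m(a,z_j)-3$ of the gaps of $F$ bounded by $z_j$ are short. The switch at a thin word contains a braid in $a,z_j$. If some $u_j$ is not thin, the chain is \emph{good}, and its resolutions are the switches at such words. Otherwise it is \emph{bad}.

In a bad chain, the gap of $F$ before the first occurrence of a given vertex among the $z_j$, if there is one, contains two letters $a$. Hence
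\begin{equation}\label{bad}
m(a,z_j)\in\{3,4\},\quad\text{and if $m(a,z_1)=4$, the gap following $z_1$ is short.}
\end{equation}
The resolution of a bad chain is the break with $j=0$. In it we commute each $a$ leftwards up to $z_j$, and we \emph{mark} the pairs $z_ja$. The \emph{value} of a marked pair $za$ is
\begin{equation}\label{value}
(m(a,z)-2)\,a-v\,za-v^{-1}az .
\end{equation}
A \emph{resolution} $F'$ of $F$ is obtained by resolving all chains. Its value is the product of its letters, with marked pairs replaced by their values. By its projection we mean that of the factor on $\{a,b\}$.

\begin{lemma}\label{expand}
The resolutions of $F$ have equal weights and distinct projections. Replace the factor of $F$ by $\Sigma$. The result is a sum of unit multiples of the values of the resolutions, plus a combination of words of smaller weight. These words are subwords of the word obtained by putting $aba$ for each piece.
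\end{lemma}

\begin{proof}
The first assertion is clear. In a good chain, switches at thin words reduce to words of smaller weight. In a bad chain we apply $aza=a$, $azaz=2az$ or $zaza=2za$. The switch at $u_j$ becomes $m(a,z_j)-2$ times the word having $az_i$ in place of the $i$-th pair for $i<j$, $a$ for $i=j$, and $z_ia$ for $i>j$. These words and the breaks are, with their coefficients, the terms of the product of the values \eqref{value} which have no braid $aba$. The other terms of that product reduce to words of smaller weight.
\end{proof}

\begin{lemma}\label{recover}
The projection $\pi$ of $F'$ determines the positions of the bad chains. The class of $F'$, with the letters of $\pi$ distinguished, determines the class of $F$.
\end{lemma}

\begin{proof}
In (II), add a letter $b$ at both ends of $\pi$. A repetition in $\pi$ comes from a pure word, a switch, or an added letter. The two repetitions nearest to a switch involve the other letter. So bad chains correspond to the factors $bb(ab)^lb$ and $aa(ba)^la$ with $l\ge1$.

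In (II) the switches are the repetitions $aa$. In (I), a repetition $aa$ which lies in $aaa$ or precedes a bad chain encloses a pure word. Any other comes from $ba\,u_i\,ab$, and is a switch exactly when this $b$-gap contains a neighbour of $b$ other than $a$. The same goes for $bb$. So the chains and the pieces are determined.

Finally, a one-letter piece $b$ follows a $b$-pure word. In the projection of $F$ on an edge $\{a,z\}$, $z\ne b$, its missing $a$ therefore comes just after the $a$ of the previous piece. Thus all projections of $F$ are determined.
\end{proof}

\begin{lemma}\label{gaps}
Let $F'$ be a resolution. In {\rm(II)}, count the $ab$ before $u_0$ as a piece. If the last piece in {\rm(II)} is $b$, assume that a letter $a$ follows it, or is inserted after it, before any neighbour of $a$ other than $b$.
\begin{enumerate}
\item An $a$-gap or $b$-gap between two pieces is long, unless it consists of a pure word or of the word at a switch.
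\item A $z$-gap, $z\ne a,b$, is long, or has the same content as in $F$, or is \emph{exceptional}: it is short and ends at the letter $z_1$ of a bad chain.
\item An exceptional gap in a braid is its last gap. A braid without exceptional gap does not use the gap at a switch.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An $a$-gap with exactly one $b$ contains a word $u_i$ flanked by different letters. This word is mixed, so the gap is long. The same holds for $b$-gaps.

(2) Suppose that the gap loses a letter $a$ of its content. Then it contains a one-letter piece $b$, and with it the maximal sequence of pieces linked to that piece by $b$-pure words. The first of these is $ab$. The last is $ba$, or is covered by our assumption, or begins a bad chain. In the third case the next $a$ lies in the gap, unless the gap ends at $z_1$.

(3) The $a$-gap containing $z_1$ is long, which gives the first claim. The $a$-gaps next to a switch $a\,u_j\,a$ contain $b$. So a braid through it can use, besides this gap, only the two gaps bounded by its letter in $u_j$. By (2) those which it uses are short in $F$. Then $u_j$ would be thin.
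\end{proof}

\section{Extracting a leading term}

Exceptional gaps may create braids in a resolution. But the value of a marked pair $za$ with $m(a,z)=3$ is, up to the term $z$, the element $\tilde c$ of the edge $\{z,a\}$. So section \ref{lift} can be applied again, one edge further from $e$. The next definitions record what is preserved in this process.

\begin{definition}
A \emph{comb} in a word $E$ consists of:
\begin{itemize}
\item a path $p_0,\dots,p_d$ of simple edges with $\{p_0,p_1\}=e$; we put $s=p_d$, $t=p_{d-1}$;
\item consecutive occurrences $s_0,\dots,s_r$ of $s$, with $r\ge1$, where each $s_i$, $i\ge1$, is immediately preceded by a letter $x_i\ne t$ with $m(s,x_i)\in\{3,4\}$; the pairs $x_is_i$ are \emph{marked};
\item a \emph{tail} of letters $y_d=s_r,\dots,y_h$, with $1\le h\le d$, where $y_{i-1}$ is the first letter after $y_i$ equal or adjacent to $p_i$, and is an occurrence of $p_{i-1}$.
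\end{itemize}
For $h<i\le d$ we place a \emph{dormant} letter $p_i$ just after $y_{i-1}$. It is not part of $E$; to \emph{wake} it is to insert it. Let $G_i$ be the gap following $s_i$. Let $t_0$ be the last $t$ before $s_1$, and let $t_i$, $i\geq1$, be the first $t$ after $s_i$. We require the following.
\begin{itemize}
\item[(C1)] For $i<r$ the content of $G_i$ consists of $x_{i+1}$ and of at least one letter $t$. If there are several, $G_i$ is \emph{wide}, and each of $p_0,\dots,p_{d-1}$ occurs in it before $x_{i+1}$. The gap $G_0$ is wide.
\item[(C2)] For $0<i<d$, the only neighbours of $p_i$ between $s_0$ and $t_r$ are $p_{i\pm1}$.
\item[(C3)] If $G_{i-1}$ is wide and $m(s,x_i)=4$, no neighbour of $x_i$ lies strictly between $s_i$ and $t_i$.
\item[(C4)] The gap following $y_h$, if any, is long. When the dormant letters are woken, $s_r$ has a successor $s_{r+1}$, the content of $G_r$ consists of letters $t$, and any gap following a woken letter is long or forms a permitted braid.
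\end{itemize}
A braid is \emph{permitted} if its last two letters are the letters $s_{i-1},x_i$ of one of the given combs of $E$, with $G_{i-1}$ wide. The \emph{core} of the comb is the factor from $x_1$ to the later of $t_r,y_h$. Its \emph{span} runs from $s_0$ to $y_h$ if $h<d$, and to $s_{r+1}$ if $h=d$.
\end{definition}

\begin{definition}
A \emph{scheme} is a word with some combs, the span of each missing the cores of the others, such that no gap is void and every braid is permitted. Each unmarked letter $y$ also carries a scalar $\alpha$, and is \emph{shifted} if $\alpha\ne0$.

The \emph{value} of the scheme is the product of the factors $y+\alpha$ for the unmarked letters, \eqref{value} for the marked pairs, and $p-v$ for the dormant letters $p$. For a comb with $p_1=b$, here and below, $v$ is replaced by $v^{-1}$.
\end{definition}

A \emph{frame} is a set $\mathcal U$ of words, closed under equivalence, in each of which some letters are \emph{frozen} and named. We require that, whenever a word of $\mathcal U$ is obtained from another by deleting letters, the frozen letters of the two words correspond, with their names. An element of $TL(\Gamma)$ is \emph{null} if its coefficients on the FC words of $\mathcal U$ vanish. A subword of a word of $\mathcal U$ is null if it lacks a frozen letter. Hence it is also null if it has a braid $yy'y$ with $y'$ frozen.

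A frame can be refined in three ways:
\begin{itemize}
\item[(R1)] prescribe and freeze the projection on an edge, either of the whole word or of the factor between two frozen letters of that edge;
\item[(R2)] prescribe and freeze the order ideal below a frozen letter;
\item[(R3)] require the presence of certain letters between given frozen letters in the heap order.
\end{itemize}
Null elements remain null. A subword of a word of the old frame becomes null if its projection or ideal does not contain the prescribed one as a subword, or if it lacks the required letters.

A finite nonempty family of schemes is \emph{aligned} in $\mathcal U$ if the following holds.
\begin{itemize}
\item[(A1)] Their words lie in $\mathcal U$ and are pairwise inequivalent.
\item[(A2)] In each comb $s_1,\dots,s_r$, the letters $t$ from $t_0$ to $t_r$, and the tail are frozen. The number of combs, their paths, their wide gaps and the names of $s_1,\dots,s_r,t_0,\dots,t_r$ are the same for all schemes.
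\item[(A3)] The path of a comb contains the paths of the later combs. It also contains the vertex of every frozen or shifted letter lying in or after its core.
\item[(A4)] $\mathcal U$ is obtained from the set of all words by refinements, with these properties in each scheme. In (R1), the edge lies on the path of each comb whose core meets the factor, and no dormant letter of that edge lies in the factor. In (R2), the frozen letter precedes all cores. In (R3), the requirement is witnessed by letters which are frozen or outside the cores.
\end{itemize}
By (A4), the word of a scheme stays in $\mathcal U$ if we wake dormant letters and change at will, in each core, the letters off the path. All terms met below are subwords of such words, so the above tests for nullity apply to them. Also, a dormant letter repeats an earlier letter of its tail, so it never hinders the commutations used below.

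\begin{proposition}\label{lead}
Suppose that $(\Gamma,e)$ has no obstruction. For any family aligned in $\mathcal U$, some FC word of $\mathcal U$ has a unit coefficient in the value of one scheme, and coefficient $0$ in the values of the others.
\end{proposition}

\begin{proof}
We use induction on the number of marked pairs. If there is none, each value is an FC word plus a combination of proper subwords, and we take a longest of these FC words.

Otherwise we refine the frame so that each value becomes either null or, modulo null elements, a unit times the value of a new scheme. Schemes of the first kind are \emph{discarded}. It is enough that the new schemes form an aligned family with fewer marked pairs. All notation refers to the leftmost comb.

We begin by prescribing, as ideal below $t_0$, a largest one among our schemes. The schemes with another ideal are discarded. Now $s_0$ and all letters below it are frozen.

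We shall also use the following operation, \emph{closing at $j$}. Keep only the terms in which the $j$-th pair gives $x_js$. If $j<r$ and $G_j$ is not wide, the next pair must give $x_{j+1}s$, or else a braid $sts$ makes the term null. This continues up to the next wide gap or the end of the comb, and we unmark these pairs. If a wide gap is reached, the remaining pairs form a comb with the old tail. If the end is reached, the dormant factors $p_i-v$ may be replaced by $-v$ one after another, because of the braids $y_iy_{i-1}p_i$.

\medskip
\emph{Step 1: reduction to tight schemes.}
A scheme is \emph{tight} if $x_1$ ends a short gap. The content of this gap is then $s_0$, and its other end $x_0$ is frozen. By (C1), $x_1$ is off the path and adjacent to none of $p_0,\dots,p_{d-1}$.

In a tight scheme, let $I$ be the heap interval from the letter $t$ preceding $t_0$ to $t_1$. It contains $s$ once. It contains no letter $x_i$ of any comb, hence no braid and no neighbour of $s$ other than $t$. Let $\Lambda$ be its support with $s$ removed, rooted at $t$. By Lemma \ref{three}, $\Lambda$ is not classical. By (C2), its stem begins with $p_{d-1},\dots,p_0$. Since there is no obstruction, we get:
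\begin{itemize}
\item[$(*)$] among the neighbours $x\neq t$ of $s$ not adjacent to $\Lambda$, none has $m(s,x)=4$, and no two with $m(s,x)=3$ commute.
\end{itemize}
With (C3), this gives $m(s,x_1)=3$. So in a tight scheme the terms where the first pair gives $x_1s$ are null, by the braid $x_0s_0x_1$.

If some scheme is not tight, require in $G_0$ a neighbour of $s$ other than $t$. This discards the tight schemes and closes the others at $1$. Their words are unchanged and their braids are still permitted, so we are done. From now on all schemes are tight. Let $k(E)$ be the largest $k$ such that $x_1,\dots,x_k$ are the same vertex in $E$.

\medskip
\emph{Step 2: the case where $x_1$ is the same vertex $x$ in all schemes.}
Let $k=\min k(E)$. If $k<r$, require in $G_k$ a neighbour of $s$ other than $t,x$. This discards the schemes with $k(E)>k$ and closes the others at $k+1$.

Commute $x_0$ up to $s_0$. The first $k$ pairs are now in situation (II) for $(a,b)=(x,s)$. We may give each of them the value $\tilde c$, since the added terms lack a frozen $s$. The terms beginning with $x$ are null. So by \eqref{cancel} these pairs contribute $\Sigma\cdot(x-v)$, up to a unit.

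Lemma \ref{expand} applies here modulo null elements. Indeed, by (A3) no neighbour of $x$ other than $s$ is shifted in or after the core. A letter beyond the factor is used only to reduce a switch in the last chain, when it ends a short gap with content $x$. It is unmarked, because the gap before a marked letter $x'_i$ of a later comb contains $s'_{i-1}$. And after both the switch and its reduction, the factor $x-v$ may be replaced by $-v$, because of a braid $xsx$.

Among the resolutions of all schemes take one of maximal weight, and prescribe its projection on $\{x,s\}$ from $s_1$ to $s_k$. Each scheme is discarded or keeps exactly one resolution. Each maximal succession of bad chains, separated only by pure words and one-letter chains, becomes a comb with path $p_0,\dots,p_d,x$.

It remains to treat the factor $x-v$. View it as a dormant letter after $s_k$. When the dormant letters of our comb are woken, the gap following it, if any, contains $s_{k+1}$.

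Suppose first that this gap is short and ends at an unmarked letter $x^+$. Then $s_{k+1}$ is not dormant, as $x_ks_kx^+$ would otherwise be a braid that is not permitted. By (A3), $x^+$ is not shifted. Commute $x^+$ up to $s_{k+1}$ and use
$$(x-v)(s+\alpha)x=-v(s+\alpha')x,\qquad\alpha'=\alpha-v^{-1}(1+\alpha\delta).$$
The factor disappears and $s_{k+1}$ changes its scalar. We say that the factor is \emph{absorbed}.

Otherwise the gap, if any, is long or ends at a marked letter $x'_i$. If it is short, then $s'_{i-1}=s_{k+1}$, so $i=1$ and we have a permitted braid. We treat the new dormant letter, together with the old ones if $k=r$, according to the last chain.
\begin{itemize}
\item If it is bad, they become the dormant letters of the last new comb.
\item If it is good, it ends with $xs$, and they are replaced by scalars as in closing.
\item If it is the single letter $s$, they are woken and become shifted letters.
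\end{itemize}

We check that the result is a scheme. The assumption of Lemma \ref{gaps} holds, thanks to $x^+$ or to the woken $x$. A pure word $u_i$ lies in a wide gap, since $x_is_ix_{i+1}$ was a permitted braid. So all $x$-gaps and $s$-gaps between pieces are long, except at switches. If the last piece is $s$, the $x$-gap containing it has two letters $s$. The gap before a woken $p_i$ contains $y_{i-1}$ and the previous woken letter. The gaps after woken letters are long or form permitted braids. Hence no gap is void.

By Lemma \ref{gaps}, any braid not yet seen to be permitted either ends with an exceptional gap, and is permitted, or was a braid of the old word. In the second case it does not end at $x_1,\dots,x_k$, by the above. Nor does it end at $x_{k+1}$, whose gap contains $s_0$ and $s_1$. So it is still permitted.

For the new combs, (C1) holds because their wide gaps contain $s$ and a pure word. Condition (C2) follows from the old (C1) and (C2), and (C3) from \eqref{bad}. For a comb with dormant letters, (C4) follows from the preceding discussion and the old (C1), (C4). For a comb without them, the next $x$ belongs to a good chain, is woken, or is $x^+$. The content of the gap before it consists of at least two letters $s$.

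The new words are inequivalent. Indeed, when the last chain is $s$, a letter $x$ was woken exactly if an $x$ follows $s_k$ before the next $s$. Delete it. If $k=r$, the other woken letters are found in turn: $p_i$ was woken exactly if the gap following $y_i$ has become short, by (C4). After deleting them we recover the old word by Lemma \ref{recover}. That lemma also gives (A2). The new cores lie within the old one, and the newly frozen or shifted letters precede the later combs' cores. This gives (A3) and (A4).

\medskip
\emph{Step 3: making $x_1$ common.}
A scheme is \emph{tied} if some neighbour of $x_1$ strictly between $s_1$ and $t_1$ in the word is below $t_1$. Otherwise it is \emph{loose}. In each case below we choose a refinement, discard schemes which it makes null, and apply Step 2 to the rest. We then check that the new schemes satisfy the refinement, and add it to the frame.

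(i) \emph{All schemes are loose.} Let $P(E)$ be the ideal below $t_1$ in $E$ with $x_1$ deleted. In any term which is not null, the ideal below $t_1$ is a subword of $P(E)$. Prescribe a largest $P(E)$. The remaining schemes have the same $\Lambda$, and none of their vertices $x_1$ is adjacent to it.

Two different such vertices would commute. Otherwise their letters $x_0$ would be comparable in the common ideal, and the greater would lie in the short gap following the smaller. By $(*)$, $x_1$ is therefore common. If $r\geq2$, arrange by commutations in $G_1$ that the neighbours of $x_1$ in it come after $t_1$. Then Step 2 gives words with the prescribed ideal, and their cores follow $t_1$.

(ii) \emph{Some tied scheme has $k(E)\le2$.} Let $x$ be its vertex $x_1$, and require a letter $x$ with $s_1<x<t_1$. Only the tied schemes with $x_1=x$ remain, and $k\le2$ in Step 2. If $k=1$, the factor is not absorbed, and the woken $x$ is as required. If $k=2$, there is one chain, with one mixed word. If it is good, the switch provides the letter.

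If it is bad, the new comb has a single pair $zx$, with $z<t_1$. Only the term $xz$ of its value meets the requirement. Replace the pair by the unmarked word $xz$, and wake the dormant letters of this comb. The gaps before this $x$ and this $z$ contain $s_0,s_1$ and $x_0,x$ respectively. The gap after $x$ contains $z,s_2$. The gap after $z$ contains a letter of a chain from $z$ to $t_1$ in the heap order, and also the next $x$, by (C4). So these gaps are long. The woken letters are handled as in Step 2, and we again obtain inequivalent schemes.

In the remaining cases there are tied schemes, and all of them have $k(E)\ge3$. In particular $r\ge3$.

(iii) \emph{No scheme has $k(E)=1$.} Let $x$ be the vertex $x_1$ of a tied scheme, and require a letter $x$ in $G_1$. The schemes with $x_1\ne x$ become null. By \eqref{cancel}, so do those in which $u_1$ is pure. In the others, which include our tied scheme, Step 2 leaves a frozen $x$ in $G_1$.

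(iv) \emph{Some scheme has $k(E)=1$.} Require two different neighbours of $s$, other than $t$, between $s_1$ and $s_3$. The schemes with $k(E)\ge3$ become null. If $k(E)=2$, the requirement closes $E$ at $3$. By the computation of Step 2, $E$ then becomes null if $u_1$ is pure and the factor is absorbed.

The remaining schemes are loose, and we apply (i) to them. The new words meet the requirement. For $k=2$ they contain $x_3$, and a frozen or woken $x$. For $k=1$ they contain $x_2$, and the woken $x$ or the letter $x^+$ in $G_2$. This completes the induction.
\end{proof}

\section{The tower of Temperley--Lieb algebras}

\begin{proposition}\label{inj}
If $(\Gamma,e)$ has no obstruction, then $R:TL(\Gamma/e)\to TL(\Gamma)$ is injective.
\end{proposition}

\begin{proof}
Suppose that $\sum\alpha_wR(w)=0$, over a nonempty finite set of inequivalent FC words, with all $\alpha_w\ne0$. Substituting $ab$ for $c$ in $w$ gives a word $F_w$ in situation (I), and Lemma \ref{expand} describes $R(w)$. A word without $c$ is its own resolution.

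Among all resolutions of all $F_w$, take one of maximal weight, with projection $\pi$. Let $\mathcal U$ be the frame of the words with projection $\pi$ on $e$, their letters $a,b$ being frozen. Each $R(w)$ is null or, modulo null elements, a unit times the value of one resolution.

In these resolutions, group the bad chains into maximal successions separated only by pure words and one-letter chains. These are combs with $d=h=1$. By Lemma \ref{gaps} no gap is void. A braid which is not permitted could use only pure words and short $z$-gaps of $F_w$, with $z\neq a,b$. If it involved $a$ and $z$, then $z$ would not be adjacent to $b$, so $m(c,z)=m(a,z)$; likewise for $b$. It would therefore come from a braid of $w$, which is impossible.

So the resolutions are schemes, and they are aligned by Lemma \ref{recover}. Proposition \ref{lead} gives $\alpha_w=0$ for some $w$, a contradiction.
\end{proof}

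\begin{proposition}\label{ker}
Let $\Lambda$ be a graph rooted at $c$, and let $\Gamma$ be obtained from it by renaming $c$ as $b$ and adding the vertices below. The vertex $a$ is joined to $b$ by the simple edge $e$.
\begin{enumerate}
\item Add $a$ and two leaves $x,x'$ joined to $a$ by simple edges. If $\Lambda$ has a pattern of length $1$, then $R$ is not injective.
\item Add $a$ and a leaf $x$ with $m(a,x)=4$. If $\Lambda$ has a pattern of length $2$ and $1+q$ is a zero divisor (possibly $0$), then $R$ is not injective.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\theta=a-v$, $\beta=bUb$ and $\beta'=bU'b$. The words $U,U',V_i$ commute with $a$ and with the leaves. In particular $R(cUc)=\theta^{-1}\beta\theta$.

(1) Consider
$$xx'\,cUc\;xV_1\;cU'c\,xx'\qquad\text{and}\qquad xx'\,cUc\;x'V_1\;cU'c\,xx'.$$
Their $x$-gaps and $x'$-gaps are long, so they are inequivalent FC words. Since $\beta$ commutes with $x$,
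$$x\,\theta^{-1}\beta\theta\,x=xa\beta ax+(\delta-v-v^{-1})x\beta=xa\beta ax,$$
and the same holds for $x'$ and $\beta'$. As $axa=ax'a=a$, both words have the image $xx'\,a\beta\,aV_1\,\beta'a\,xx'$.

(2) Put $\eta=cxc-2c$ and
$$\xi=\eta\,Uc\,\bigl(xV_1\,c\,xV_2-2\,xV_1V_2\bigr)\,cU'\eta .$$
The longest word of $\xi$ is FC, since its only short $x$-gap overlaps no short $c$-gap. Its coefficient is $1$.

Let $N=axa-2a$, so that $Nx=xN=0$ and $R(\eta)=(b-v)N(b-v^{-1})$. By \eqref{cancel},
$$R(\xi)=(b-v)\,N\beta\,\theta\,V_1(x\tilde cx-2x)V_2\,\theta^{-1}\beta'N\,(b-v^{-1}).$$
Here $\theta^{\pm1}$ may be replaced by $a$, because $N\beta x=x\beta'N=0$. Finally
$$a\,x\tilde cx\,a=2\,axa+(\delta-2v-2v^{-1})\,axba=2\,axa-\delta\,axba .$$
So $R(\xi)$ is a multiple of $\delta=v^{-1}(1+q)$. If $\alpha\neq0$ and $\alpha(1+q)=0$, then $\alpha\xi$ is a nonzero element of the kernel.
\end{proof}

\begin{theorem}\label{main}
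Let $e$ be a simple edge of a Coxeter graph $\Gamma$, let $K$ be a nonzero commutative ring, and let $q\in K^\times$. Consider the tower
$$TL(\Gamma_0)\xrightarrow{R_0}TL(\Gamma_1)\xrightarrow{R_1}TL(\Gamma_2)\xrightarrow{R_2}\cdots$$
\begin{enumerate}
\item If $(\Gamma,e)$ has no obstruction, every $R_n$ is injective.
\item If it has an obstruction of type $D$, no $R_n$ with $n\ge4$ is injective.
\item If it has an obstruction of type $B$, and $1+q$ is a zero divisor, for instance if $q=-1$, no $R_n$ with $n\ge4$ is injective.
\end{enumerate}
In particular, the tower is faithful for all $K$ and $q$ if and only if there is no obstruction.
\end{theorem}

\begin{proof}
Neither side of an obstruction is of type $A$. So an obstruction at an edge of the path of $\Gamma_{n+1}$ contains the whole path, and shrinks to an obstruction for $(\Gamma,e)$. Thus (1) follows from Proposition \ref{inj}.

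For (2) and (3) we may replace $\Gamma$ by the obstruction, since subgraphs give subalgebras. By conjugation, as in section 2, we may move the contracted edge up to the vertex carrying the fork or the label $4$. Remove from $\Gamma_n$ the leaf or leaves at that end. What remains, rooted at $c$, is not classical and has a stem of length at least $n$. Lemma \ref{pattern} and Proposition \ref{ker} conclude the proof.
\end{proof}

\begin{corollary}
Over any commutative ring and for any invertible $q$, the towers of types $\tilde A$, $\tilde B$, $\tilde C$, $\tilde D$ are faithful. So is the tower attached to any simple edge of a graph with no subgraph $B_3$ or $D_4$.
\end{corollary}

\begin{proof}
In the four affine types, both sides of a simple bridge in a connected subgraph are classical. For the last claim, every obstruction contains $B_3$ or $D_4$.
\end{proof}

\begin{remark}
Faithfulness may fail at the first arrow. Let $\Gamma$ be the simply laced tree with two leaves at $a$ and three leaves $y_1,y_2,y_3$ at $b$. Proposition \ref{ker}(1) applies to $R_0$, with $U=U'=y_1y_2$ and $V_1=y_3$.

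Theorem \ref{main} leaves two finer questions open for obstructed graphs. It does not say which of $R_0,\dots,R_3$ are injective. When all obstructions are of type $B$, it does not decide the individual parameters for which $1+q$ is not a zero divisor.
\end{remark}

\end{document}
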